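\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zt}{\mathbb Z_{(2)}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Chow ring of the Classifying Space\\ $BPSO(2n)$ for odd $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{quote}
ABSTRACT. For every odd $n\geq 3$ and every field of characteristic not $2$, we determine the Chow ring of the classifying space of the split adjoint group $PSO(2n)$. This carries Field's description of the characteristic classes of oriented quadratic bundles over to oriented quadric bundles that need not come from a vector bundle. The method is to introduce a conic bundle and compute Chow groups modulo norms from it. In contrast with $SO(2n)$, the ring depends on whether $-1$ is a square in the base field. Over $\C$ the class map to cohomology has a kernel, which we also determine.
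\end{quote}
}

All groups below are split algebraic groups over a field $k$ of characteristic not $2$, and $n=2m+1\geq 3$ is odd. We put
$$PSO(2n)=SO(2n)/\mu_2,\qquad GSO(2n)=(SO(2n)\times\Gm)/\mu_2 .$$

Field \cite{Field} computed the Chow ring of $BSO(2n)$, as defined by Totaro \cite{Totaro}. That ring consists of the characteristic classes of vector bundles with a non-degenerate quadratic form and an orientation. Here we drop the vector bundle. A $PSO(2n)$-torsor is a bundle of smooth quadrics of dimension $2n-2$, with a choice of one of the two families of maximal linear subspaces. In general it lies only in a Severi--Brauer scheme.

To state the answer, consider the graded ring
$$A=\frac{\Zt[u,a_1,\dots,a_n,b_2,\dots,b_n,y]}
{\bigl(2b_j,\ ub_j,\ yb_j,\ y^2-u^ny+\sum_{j=1}^n(-4)^{j-1}a_ju^{2n-2j}\bigr)},$$
where $u,a_j,b_j,y$ have degrees $1,2j,2j-1,n$. The quotient $A/(u)$ is Field's ring, localized at $2$. We will see that $A$ has a $\Zt$-linear operator $\partial$ of degree $-1$ satisfying
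\begin{gather}
\partial(fg)=f\,\partial g+g\,\partial f-u\,\partial f\,\partial g,\label{leibniz}\\
\partial u=2,\qquad \partial a_j=b_j,\qquad \partial b_j=0,\qquad \partial y=u^{n-1},\label{values}
\end{gather}
with $b_1=0$. It passes to $A'=A/(a_1)$. Let $s_i$ be the $i^{th}$ power sum of $n$ variables, written as a polynomial in their elementary symmetric functions $a_1,\dots,a_n$.

We prove the following.

\begin{theorem}\label{main}
The commutative $\Zt$-algebra $CH^*BPSO(2n)\otimes\Zt$ is generated by $p$ in codimension $2$, $\eps$ in codimension $3$, $\beta_j$ in codimension $4j$ for $2\leq j\leq n$, and symbols $[f]$ in codimension $\deg f-1$ which depend $\Zt$-linearly on $f\in A'$. A complete set of relations is
\begin{gather*}
[f][g]=[f\,\partial g],\qquad p[f]=[u^2f],\qquad \beta_j[f]=[a_j^2f],\\
[1]=0,\qquad [u]=2,\qquad [y]=p^m,\qquad p[s_{2j+1}]=0\quad(1\leq j<n),\\
\eps[f]=0,\qquad \eps^2=0,
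\end{gather*}
together with $\eps=0$ if $-1$ is not a square in $k$.
\end{theorem}

Restriction to $GSO(2n)$ gives a ring homomorphism $\rho$ to $A'$, with
$$\rho(p)=u^2,\qquad \rho(\eps)=0,\qquad \rho(\beta_j)=a_j^2,\qquad \rho[f]=\partial f .$$

Theorem \ref{main} determines the integral Chow ring, which is the fiber product of its localization at $2$ and its localization away from $2$. The only torsion prime of $PSO(2n)$ is $2$. So the second localization is the ring of Weyl invariants in $\Z[\frac12][\xi_1,\dots,\xi_n]$, where $\pm\xi_i$ are the weights of the standard representation \cite[Theorem 1.3]{torsionindex}. Rationally the two are identified through $\rho$ and
$$u^2=\tfrac4n\textstyle\sum\xi_i^2,\qquad a_j=e_j\bigl(\tfrac{u^2}4-\xi_1^2,\dots,\tfrac{u^2}4-\xi_n^2\bigr),\qquad 2y-u^n=2^n\xi_1\cdots\xi_n,$$
where $e_j$ is the $j^{th}$ elementary symmetric function.

Field showed that $CH^*BSO(2n)$ injects into cohomology. This fails for the adjoint group. Let $\Omega$ be the quotient of $\F[a_2,\dots,a_n]$ by the $\F[a_2^2,\dots,a_n^2]$-submodule generated by $1,s_3,s_5,\dots,s_{2n-1}$.

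\begin{theorem}\label{kernel}
For $k=\C$, the kernel of the class map
$$CH^*BPSO(2n)\to H^*(BPSO(2n),\Z)$$
equals the kernel of $\rho$, and is
$$\eps\cdot\F[p,\beta_2,\dots,\beta_n]/(p^m)\ \oplus\ \bigoplus_{i=1}^{m-1}p^i[\Omega].$$
Each map $f\mapsto p^i[f]$ here is injective on $\Omega$.
\end{theorem}

The presentation of $CH^*BSO(2n)$ is the same over all fields \cite{MV,char2}. Theorem \ref{main} shows that this fails as well.

\begin{corollary}
For a field extension $k'/k$, the base change map on the Chow ring of $BPSO(2n)$ is injective. It is bijective except when $-1$ is a square in $k'$ but not in $k$. For example, if $n\geq5$ then $CH^3BPSO(2n)$ is $\Z/2$ over $\Q$ and $(\Z/2)^2$ over $\C$.
\end{corollary}

We do not treat even $n$ or characteristic $2$. The proof rests on a reduction to quaternion algebras, which requires $\binom{2n}{2}$ to be odd.

\medskip

Field's theorem was extended to all fields of characteristic not $2$ by Molina Rojas and Vistoli \cite{MV}, and to characteristic $2$ by Karpenko \cite{char2}. Bhaumik \cite{Bhaumik} treated the full similitude group $GO(2n)$. For simple adjoint groups of classical type, the published computations that we know of cover $SO(2r+1)$ \cite{Rahul,Totaro} and projective linear groups of prime degree \cite{Vezzosi,Vistoli}. On the topological side, Kono and Mimura \cite{KM} found the additive structure of the mod $2$ cohomology of $BPSO(2n)$ in the same range, $n$ odd; see also Toda \cite{Toda}.

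Several of our tools are borrowed. The stratification method is due to Vezzosi \cite{Vezzosi}, and our treatment of the isotropic stratum follows the pattern of \cite{MV}. Chow groups modulo norms from a field extension are used in \cite{unitary,AG}; we take norms from a conic instead. Lemma \ref{cayley} is a form of the Cayley trick, for which see \cite{Jiang}. Steenrod operations on a maximal torus were used to constrain characteristic classes by Karpenko \cite{spin}. The normalization $a_1=0$ is similar to a device of Toda \cite{Toda}.

\section{Outline of the Proof}

Most of the work takes place on the auxiliary classifying stack
$$X=B\bigl((SO(2n)\times Sl(2))/\mu_2\bigr),$$
with $\mu_2$ embedded diagonally. It carries a conic bundle $\pi:C\to X$ whose total space has the Chow ring of $BGSO(2n)$. The symbol $[f]$ will be $\pi_*f$, and $\partial$ will be $\pi^*\pi_*$. So we must find the kernel and the cokernel of $\pi_*$.

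Section 2 collects general facts about conic bundles. In section 3 we deduce from Field's theorem that $CH^*C=A$, and we find the homology of $\partial$. In section 4 the quadratic form forces an Euler class on a Grassmannian to vanish, which produces elements of $\ker\pi_*$.

Section 5 computes the cokernel of $\pi_*$. We split the quadratic bundle into planes. This leads to a variety of $n$-tuples of traceless $2\times2$ matrices, which we study by induction on $n$. The class $\eps$ comes from the product of these matrices.

In section 6, Steenrod operations show that we have found all of $\ker\pi_*$. This gives $CH^*X$, and we identify $CH^*BPSO(2n)$ with an explicit quotient of it. Section 7 proves Theorem \ref{kernel}.

\section{Basic notation and results}

Our stacks are quotients $Y=[U/H]$, and their Chow groups are the equivariant Chow groups of \cite{EG}. \emph{From now on all Chow groups are tensored with $\Zt$.} We use the localization sequence and homotopy invariance freely. In particular, the Chow ring of a vector bundle minus its zero section is that of the base modulo the top Chern class, and a parabolic subgroup may be replaced by a Levi subgroup. We need two known computations.

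\begin{theorem}\label{known}
{\rm(a) (Field \cite{Field}; see \cite{MV} for general $k$.)}
$$CH^*BSO(2n)=\Zt[c_2,\dots,c_{2n},y_n]/(2c_{odd},\ y_nc_{odd},\ y_n^2-(-1)^n2^{2n-2}c_{2n}),$$
where the $c_i$ are the Chern classes of the standard representation and the Edidin--Graham class $y_n$ restricts to $2^{n-1}\xi_1\cdots\xi_n$ on the maximal torus.

{\rm(b) (\cite{Rahul,Totaro,MV}.)} $CH^*BPGl(2)=\Zt[c_2,c_3]/(2c_3)$, where the $c_i$ are the Chern classes of the adjoint representation.
\end{theorem}

Let $Y=[U/H]$ be smooth, and fix a central extension $\widetilde H$ of $H$ by $\mu_2$. A \emph{twisted bundle} on $Y$ is an $\widetilde H$-equivariant vector bundle on $U$ on which $-1\in\mu_2$ acts by $-1$. A tensor product of two twisted bundles is an ordinary vector bundle on $Y$.

Fix a twisted bundle $W$ of rank $2$. Let $\pi:C=C_Y\to Y$ be the conic bundle of lines in $W$, and let $E$ be the bundle of traceless endomorphisms of $W$. Put
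$$p=-c_2(E),\qquad c=c_3(E),\qquad u=c_1(T_\pi),\qquad \partial=\pi^*\pi_* .$$
The line bundle $\cO(1)$ on $C$ is twisted, and $T_\pi=\cO(2)\otimes\det W$. The bundle $\pi^*E$ has a filtration with quotients $T_\pi^{-1},\cO,T_\pi$. From this and the projection formula,
\begin{equation}\label{basic}
\pi^*p=u^2,\quad \pi^*c=0,\quad \pi_*1=0,\quad \pi_*u=2,\quad \pi_*f\cdot\pi_*g=\pi_*(f\,\partial g).
\end{equation}
Also $\pi_*\pi^*=0$, so $\partial^2=0$.

\begin{lemma}\label{conic}
Let $t=c_1(\cO(-1,1))$ on $C\times_YC$. Through the first projection,
$$CH^*(C\times_YC)=CH^*(C)[t]/(t^2+ut),$$
and $pr_2^*f=f+t\,\partial f$. Hence $\partial$ satisfies \eqref{leibniz}.
\end{lemma}

\begin{proof}
The first projection is the projective bundle of $W(1)$, and $t$ has degree one on its fibers. The diagonal has class $t+u$, and $t$ restricts to zero on it. This gives the presentation. Write $pr_2^*f=f_0+tf_1$. Restriction to the diagonal gives $f_0=f$, and pushing forward by $pr_1$ gives $f_1=\partial f$. Formula \eqref{leibniz} says that $pr_2^*$ is multiplicative.
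\end{proof}

\begin{definition}
The {\bf conormed ring} of $Y$ is the graded $\F$-algebra
$$K(Y)=CH^*Y/\pi_*CH^*C_Y .$$
A stack over $Y$ is {\bf split} if the conic has a rational point over each of its field-valued points.
\end{definition}

The same formula defines a group $K(Z)$ for a possibly singular $Z$ over $Y$. These groups inherit the localization sequence, homotopy invariance and the projective bundle theorem. If $Z$ is split then every subvariety of an approximation to $Z$ lifts birationally to the conic bundle, so $K(Z)=0$. Thus \emph{removing a split closed substack does not change $K$}. A stack carrying a twisted line bundle is split.

On $B=BPGl(2)$ we take $W$ to be the standard representation of $Sl(2)$. Then $CH^*C_B=\Zt[u]$, and \eqref{basic} and Theorem \ref{known} give $K(B)=\F[p,c]$.

For a twisted bundle $S$ of rank $2$, put $v(S)=c_4(\Hom(W,S))$.

\begin{lemma}\label{quat}
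{\rm(a)} $K(\Isom(W,S))=K(Y)/(v(S))$.

{\rm(b)} Let $\widehat Y=[U/((\widetilde H\times Gl(2))/\mu_2)]$ be the stack of twisted bundles $S$ of rank $2$ over $Y$. Then $K(\widehat Y)$ is the polynomial ring $K(Y)[v(S)]$.

{\rm(c)} Let $V$ be a twisted bundle of rank $2r$ on $Y$, and $S$ the tautological subbundle on $Gr(2,V)$. Then $K(Gr(2,V))$ is free over $K(Y)$ with basis $1,v(S),\dots,v(S)^{r-1}$.
\end{lemma}

\begin{proof}
(a) The maps of rank one form a split substack of $\Hom(W,S)$.

(b) Over $\widehat Y$ we have $\Isom(W,S)=Y$. So $v(S)$ generates $K(\widehat Y)$ over $K(Y)$, by (a) and induction on codimension. Pull back to $Y\times B\Gm$ by setting $S=W\otimes L$. Then $v(S)$ becomes $t^4+pt^2+ct$ with $t=c_1(L)$, so its powers are independent.

(c) For generation, Noetherian induction on an approximation to $Y$ reduces us to the case where the base is a field. If the conic has a point then $K=0$. Otherwise $\End W$ is a division algebra, so $V\cong W^r$. The first projection $S\to W$ is an isomorphism on an affine space, has rank one on a split locus, and vanishes on $Gr(2,W^{r-1})$, whose class is $v(S)$. Now use induction on $r$.

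On a geometric fiber $v(S)=c_2(S)^2$. Hence the pushforward of $v(S)^i$ to $Y$ is $0$ for $i<r-1$ and $1$ for $i=r-1$. This gives independence.
\end{proof}

By (b), a class of codimension less than $4$ in $K(\widehat Y)$ can be computed by setting $S=W$. So $c_3(\Sym^2S^\vee)=c$ in $K$ when $\det W$ is trivial. Likewise, for twisted bundles $V_i$ of rank $2$ and $v_i=v(V_i)$, the total Chern class of $\Hom(W,V_1\oplus\dots\oplus V_r)$ in $K$ is
\begin{equation}\label{whitney}
\prod_i(1+p+c+v_i)=\sum_je_j(v_1,\dots,v_r)(1+p+c)^{r-j}.
\end{equation}
Therefore each $e_j(v_1,\dots,v_r)$ is a polynomial in $p$, $c$ and the Chern classes of this bundle.

\section{The conic bundle over $X$}

Given a vector bundle of rank $2r$ with Chern classes $c_i$, and a class $u$ of codimension one, define $a_j$ and $b_j$ by
\begin{equation}\label{ab}
\sum_ic_i\zeta^{2r-i}=\sigma^r+\sum_{j=1}^r(a_j+b_j\zeta)\sigma^{r-j},\qquad \sigma=\zeta(\zeta+u).
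\end{equation}
Suppose we tensor the bundle with a line bundle of class $t$, and replace $u$ by $u+2t$. Since $(\zeta+t)(\zeta+t+u)=\zeta(\zeta+u+2t)+t^2+ut$, the effect is
\begin{equation}\label{twist}
\begin{gathered}
a_1\mapsto a_1+tb_1+r(t^2+ut),\\
a_j\mapsto a_j+tb_j\quad\text{and}\quad b_j\mapsto b_j\pmod{t^2+ut}.
\end{gathered}
\end{equation}

The standard representation of $GSO(2n)$ has a quadratic form with values in a character $L$. We apply \eqref{ab} to it with $u=c_1(L)$. The next lemma is a quick consequence of Field's theorem; compare \cite{Bhaumik} for $GO(2n)$.

\begin{lemma}\label{gso}
For a suitable lift $y$ of $y_n$ we have $CH^*BGSO(2n)=A$. Additively,
$$A=\Zt[u,a]\oplus\Zt[u,a]\,y\oplus(b_2,\dots,b_n)\F[a,b],$$
and the last summand is the kernel of restriction to the maximal torus.
\end{lemma}

\begin{proof}
The determinant of the standard representation is $L^n$, so $b_1=0$. Because of the quadratic form, \eqref{ab} is invariant under $\zeta\mapsto-\zeta-u$. This gives $2b_j=ub_j=0$.

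The torus has Chow ring $\Zt[u,x_1,\dots,x_n]$, and the weights are $x_i$ and $u-x_i$. Put $z_i=x_i(u-x_i)$. Then $a_j$ restricts to $e_j(z)$ and $b_j$ to $0$. Put $d=\prod(2x_i-u)$ and $\bar y=(u^n+d)/2$. The polynomial $\bar y$ has integer coefficients and is $2^{n-1}x_1\cdots x_n$ modulo $u$. Since $d^2=\prod(u^2-4z_i)$, it satisfies the quadratic relation in the definition of $A$.

The stack $BSO(2n)$ is the complement of the zero section of $L$, so $CH^*BSO(2n)=CH^*BGSO(2n)/(u)$. Lift $y_n$. On the torus the lift is Weyl invariant, so it equals $\bar y+f$ with $f\in u\Q[u,a]$. As $f$ is integral on the torus, $f\in u\Zt[u,a]$. Subtracting $f$ gives a lift $y$ which restricts to $\bar y$.

Modulo $u$ we have $a_j=c_{2j}$ and $b_j=c_{2j-1}$. By Theorem \ref{known} and induction on codimension, the three displayed summands span $CH^*BGSO(2n)$. The sum of the first two is direct and injects into the Chow ring of the torus. The third vanishes on the torus and injects into $CH^*BSO(2n)$. So the whole sum is direct, and a class is zero if it vanishes both on the torus and modulo $u$. This proves $yb_j=0$ and the quadratic relation.
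\end{proof}

On $X$, let $V$ and $W$ be the twisted bundles given by the standard representations of $SO(2n)$ and $Sl(2)$. The conic bundle $C_X$ classifies a parabolic subgroup with Levi subgroup $GSO(2n)$. The standard representation of this Levi subgroup is $V(1)$, and $L=\cO(2)=T_\pi$. So $CH^*C_X=A$, and the two meanings of $u$ agree.

We check \eqref{values}. Lemma \ref{conic} and \eqref{twist} give $\partial u=2$, $\partial a_j=b_j$ and $\partial b_j=0$. This argument applies to $V(1)$ for any twisted bundle $V$ of even rank on a smooth stack over $B$. On the torus $pr_2^*x_i=x_i+t$, so $d$ is fixed by $pr_2^*$, and $2\partial\bar y=\partial(u^n)=2u^{n-1}$. Thus $\partial y-u^{n-1}$ lies in the last summand of $A$. It is killed by $b_2$, because $0=\partial(yb_2)=b_2\partial y$. Hence it is zero.

We call the elements of $\ker\partial$ \emph{closed}. Let
$$\phi:A\to\F[u,a_1,\dots,a_n]/(u^{n-1})$$
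be reduction modulo $(2,b_2,\dots,b_n,y,u^{n-1})$. It kills $\partial A$, by \eqref{leibniz} and \eqref{values}.

\begin{lemma}\label{homology}
We have
$$\ker\partial=\partial A+\Zt[a_1,a_2^2,\dots,a_n^2]+u^2\Zt[u^2,a].$$
A closed element $f$ lies in $\partial A$ if and only if $\phi(f)=0$. In particular, closed elements of odd degree lie in $\partial A$. The same holds for $A'$, with $a_1$ omitted.
\end{lemma}

\begin{proof}
The ideal
$$\mathfrak a=(2,u,y)=2\Zt[a]\oplus u\Zt[u,a]\oplus y\Zt[u,a]$$
is stable under $\partial$. On $A/\mathfrak a=\F[a,b]$, the operator $\partial$ is the derivation with $a_j\mapsto b_j$. By the K\"unneth formula its homology is $\F[a_1,a_2^2,\dots,a_n^2]$, and these generators are closed in $A$.

On $\mathfrak a$ the operator is $\Zt[u^2,a]$-linear, with
$$\partial2=\partial(u^2)=0,\qquad \partial u=2,\qquad \partial y=u^{n-1},\qquad \partial(uy)=2y-u^n .$$
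So the closed elements of $\mathfrak a$ are spanned over $\Zt[u^2,a]$ by $2$, $u^2$ and $2y-u^n$. The first assertion follows.

For the second, note that $2f=\partial(uf)$ for closed $f$, and $u^{n-1}f=\partial(yf)$ for $f\in\Zt[u^2,a]$. The monomials that remain are independent modulo $2$ after applying $\phi$. The proof for $A'$ is the same.
\end{proof}

\section{Relations from an Euler class}

\begin{proposition}\label{relations}
There are classes $\beta_1,\dots,\beta_n\in CH^*X$ with $\pi^*\beta_j=a_j^2$, such that $\beta_j$ becomes $e_j(v_1,\dots,v_n)$ in $K$ wherever $V$ is a direct sum of twisted bundles $V_1,\dots,V_n$ of rank $2$. Moreover, in $CH^*X$,
$$\pi_*a_1=0,\qquad c=0,\qquad \pi_*(u^2s_{2j+1})=0\quad(j\geq0).$$
\end{proposition}

\begin{proof}
Let $\cG$ be the stack over $B$ of twisted bundles $V$ of rank $2n$. Let $\cF$ be the stack over $B$ of $n$-tuples of twisted bundles $V_i$ of rank $2$. Both $X$ and $\cF$ map to $\cG$. By Lemma \ref{quat}, $K(\cF)=\F[p,c,v_1,\dots,v_n]$, and $K(\cG)$ injects into it. The image is symmetric in the $v_i$. So \eqref{whitney} gives
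$$K(\cG)=\F[p,c,e_1(v),\dots,e_n(v)].$$

We have $CH^*C_\cF=\Zt[u,z_i,\gamma_i]$, where $z_i=c_2(V_i(1))$ and $\gamma_i=c_1(\det V_i)$. These are the classes $a_1$ and $b_1$ of $V_i(1)$. Hence $\partial z_i=\gamma_i$ and $\partial\gamma_i=0$. Also $\pi^*v_i=z_i(z_i-u\gamma_i)$.

Write $\bar f\in\F[u,z]$ for the reduction of $f$ modulo $(2,\gamma_1,\dots,\gamma_n)$. For the classes of $V(1)$ we have $\bar a_j=e_j(z)$ and $\bar b_j=0$. Applying $\pi^*$ and reducing defines a homomorphism $K(\cG)\to\F[u,z]$ with $p\mapsto u^2$ and $e_j(v)\mapsto e_j(z)^2$. Its kernel is $(c)$.

Lift $e_j(v)$ to $CH^*\cG$ and pull it back to a class $\beta_j$ on $X$. Then $\pi^*\beta_j-a_j^2$ is closed and is killed by $\phi$. By Lemma \ref{homology} it equals $\partial f$ for some $f$. Replacing $\beta_j$ by $\beta_j-\pi_*f$ proves the first assertion. It follows that $\pi_*$ kills $\Zt[u^2,a_1^2,\dots,a_n^2]$. Also $\pi_*a_1=0$, since $CH^1X$ comes from the character group of a semisimple group and so is zero.

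Let $\varpi:Gr(2,V)\to\cG$ be the Grassmannian, with tautological subbundle $S$. The bundle $\Sym^2V^\vee/\Sym^2(V/S)^\vee$ is an extension of $\Sym^2S^\vee$ by $S^\vee\otimes(V/S)^\vee$. Put
$$\theta_j=\varpi_*\Bigl(v(S)^j\,c_3(\Sym^2S^\vee)\,c_{4n-4}\bigl(S^\vee\otimes(V/S)^\vee\bigr)\Bigr)\in CH^{4j+3}\cG .$$
A non-degenerate form on $V$ gives a nowhere vanishing section of the extension. So \emph{$\theta_j$ vanishes on $X$}.

We compute $\pi^*\theta_j$ on $C_\cF$ modulo $(\gamma)^2$, where $(\gamma)=(\gamma_1,\dots,\gamma_n)$. This can be done rationally, with Chern roots $\alpha_i,\alpha_i'$ for $V_i$. Then $\gamma_i=\alpha_i+\alpha_i'$ and $z_i=(\alpha_i+\frac u2)(\alpha_i'+\frac u2)$. The usual pushforward formula for a Grassmannian gives
$$\pi^*\theta_j=\sum_{\{\alpha,\alpha'\}}-4\alpha\alpha'(\alpha+\alpha')\,
\bigl(\alpha^2-\tfrac{u^2}4\bigr)^j\bigl(\alpha'^2-\tfrac{u^2}4\bigr)^j
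\prod_\kappa\frac{(\kappa+\alpha)(\kappa+\alpha')}{(\kappa-\alpha)(\kappa-\alpha')}.$$
The sum is over pairs of roots, and $\kappa$ runs through the other $2n-2$ roots. No denominator lies in the prime ideal $(\gamma)$. If $\alpha$ and $\alpha'$ belong to different summands $V_i$ and $V_l$, the numerator is divisible by $\gamma_i\gamma_l$. If both belong to $V_i$, then $\alpha+\alpha'=\gamma_i$, and the product over $\kappa$ is $1$ modulo $(\gamma)$. Therefore
\begin{equation}\label{theta}
\pi^*\theta_j\equiv\sum_i(u^2-4z_i)z_i^{2j}\gamma_i\pmod{(\gamma)^2}.
\end{equation}

In particular $\theta_j$ is a multiple of $c$ in $K(\cG)$. Write $\theta_j=\pi_*f_j+c\,g_j$, so that $\pi^*\theta_j=\partial f_j$. By \eqref{leibniz}, any $f$ satisfies $\partial f\equiv\sum_i\bar f_{z_i}\gamma_i$ modulo $2$ and $(\gamma)^2$, where subscripts denote partial derivatives. So \eqref{theta} says that $\bar f_j-u^2s_{2j+1}$ has zero derivative in every $z_i$. This difference is symmetric and of even degree, so it lies in $\F[u^2,a_1^2,\dots,a_n^2]$.

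On $X$ the class $f_j$ is closed. Lemma \ref{homology} now gives $\pi_*f_j=\pi_*(u^2s_{2j+1})$, and hence
$$\pi_*(u^2s_{2j+1})+c\,g_j=0\quad\text{in }CH^*X .$$
It remains to show $c=0$. In $K(\cG)$ we have $\theta_0=c\cdot\varpi_*c_{4n-4}(S^\vee\otimes(V/S)^\vee)$. The last factor is an integer, congruent modulo $2$ to the Euler characteristic $n(2n-1)$ of the Grassmannian, which is odd. So we may take $g_0=1$. Then $c=-\pi_*(u^2a_1)=-p\,\pi_*a_1=0$.
\end{proof}

\section{Stratifying twisted quadratic bundles}

In this section $n=1$ is allowed as the start of inductions, and products of stacks over $B$ are fiber products over $B$. For a ring $R$, the notation $R\{1,\eps\}$ means the free module $R\oplus R\eps$ if $-1$ is a square in $k$. Otherwise it means $R$, and we set $\eps=0$.

Let $\Sigma\subset\End W$ be the stack over $B$ defined by $\det g=-1$.

\begin{lemma}\label{sigma}
$K(\Sigma)=\F[p,c]\{1,\eps\}$, with $\eps$ in codimension $3$.
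\end{lemma}

\begin{proof}
Write $g=t+q$ with $t$ scalar and $q\in E$. The equation becomes $q^2=t^2+1$. The locus where $q$ is nilpotent and nonzero is split.

Where $q$ is invertible we have $E=\cO\oplus q^\perp$, so $p=c_2(q^\perp)$ in $K$. The conormed ring of this locus modulo $p$ is therefore that of the stack of triples $(t,q,q')$ with $q'\in q^\perp$ nonzero. We may discard the split locus where $q'$ is nilpotent. Pairs of anticommuting invertible traceless matrices with given squares form a $PGl(2)$-torsor, by Skolem--Noether. So what remains is an open subset of the affine plane, with coordinates $t$ and $q'^2$. Thus $p$ generates the conormed ring of the locus where $q$ is invertible.

The locus $q=0$ is $B\times\operatorname{Spec}k[t]/(t^2+1)$, and its class is $c$. If $-1$ is not a square, it follows that $K(B)\to K(\Sigma)$ is onto. If $-1$ is a square, the locus consists of two sections. Let $\eps$ be the class of one of them. Then $1$ and $\eps$ generate $K(\Sigma)$ over $K(B)$.

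For independence we may assume that $-1$ is a square. Restriction to the other section sends $1$ to $1$ and $\eps$ to $0$. The boundary of $\Sigma$ in its projective closure consists of matrices of rank one, and is split. So there is a pushforward $K(\Sigma)\to K(B)$, and it sends $\eps$ to $1$.
\end{proof}

Let $P=\bP(E)-C$ be the stack of lines spanned by invertible traceless matrices. Since $C$ is split,
$$K(P)=K(B)[h]/(F(h)),\qquad F(h)=h^3+ph+c,$$
where $h$ is the hyperplane class. Let $\overline Z_n\subset\Sigma\times P^n$ be the locus of $(g,[q_1],\dots,[q_n])$ with $g$ proportional to $q_1\cdots q_n$. It is an \'etale double cover of $P^n$.

\begin{lemma}\label{cayley}
There is a polynomial $r_n\in\F[p,h_1,\dots,h_n]$, congruent to $p^m$ modulo $(h_1,\dots,h_n)$, such that restriction from $\Sigma\times P^n$ gives
$$K(\overline Z_n)=K(\Sigma)[h_1,\dots,h_n]/\bigl(F(h_1),\dots,F(h_n),\ h_1+\dots+h_n,\ r_n\bigr).$$
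\end{lemma}

\begin{proof}
For $n=1$ the matrix $g$ has eigenvalues $\pm1$. So $\overline Z_1$ is split, and we take $r_1=1$.

Let $n\geq3$. Put $U=\Sigma\times P^{n-2}$, with coordinates $g,[q_3],\dots,[q_n]$, and put $\ell=h_3+\dots+h_n$. The matrix $w=gq_n\cdots q_3$ is a section of $\End W\otimes L$, where $c_1(L)=\ell$. Let $w_0$ be its traceless part. As $g$ varies, $w$ runs through all matrices of a fixed nonzero determinant, so $w_0$ is transverse to the zero section. Since $q_i^{-1}$ is proportional to $q_i$, the zero locus of $w_0$ is $\overline Z_{n-2}$. By induction, $K(U)\to K(\overline Z_{n-2})$ is onto with kernel $J=(\ell,r_{n-2})$.

Let $H\subset\bP(E)\times U$ be the smooth divisor $\operatorname{tr}(q_1w)=0$. Its class is $h+\ell$, where $h=h_1$. Setting $q_2=q_1w$ identifies $\overline Z_n$ with the complement in $H$ of the split locus where $q_1$ is nilpotent. So $K(\overline Z_n)=K(H)$, and $h_2=h+\ell$.

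Let $H_0=\bP(E)\times\overline Z_{n-2}\subset H$. On $H$, $w_0$ is a section of the rank $2$ bundle $q_1^\perp\otimes L$, with zero scheme $H_0$. Hence the class of $H_0$ in $K(H)$ is
$$\tau=h^2+h\ell+\ell^2+p .$$
Modulo $2$ we have the polynomial identities
\begin{equation}\label{identities}
(h+\ell)\tau=F(h)+F(\ell),\qquad \ell\tau=F(h)+F(h+\ell).
\end{equation}

Both $H_0\to\overline Z_{n-2}$ and $H-H_0\to U-\overline Z_{n-2}$ are projective bundles. By localization and the projection formula, $K(U)[h]/(F(h))\to K(H)$ is onto and kills $\tau J$.

Suppose that $\alpha_0+\alpha_1h+\alpha_2\tau$ vanishes on $H$, with $\alpha_i\in K(U)$. Pushing forward to $\bP(E)\times U$ gives
$$(h+\ell)(\alpha_0+\alpha_1h)+\alpha_2F(\ell)=0,$$
so $\alpha_1=\alpha_0=0$. Restricting to $H_0$ then gives $\alpha_2\in J$. Thus
$$K(H)=K(U)[h]/(F(h),\ \ell\tau,\ r_{n-2}\tau).$$
By \eqref{identities} this is the stated ring, with $r_n=r_{n-2}\tau$.
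\end{proof}

For $0\leq r\leq n$, let $X_{n,r}$ be the stack over $X$ of orthogonal decompositions
$$V=V'\perp V_{r+1}\perp\dots\perp V_n,$$
where $V'$ has rank $2r$ and each $V_i$ has rank $2$. It is obtained from $X$ by replacing $SO(2n)$ with $S(O(2r)\times O(2)^{n-r})$. So $X_{n,n}=X$. Write $Z_n$ for $X_{n,0}=X_{n,1}$.

Let $Z_n^\circ\to Z_n$ be the stack of isomorphisms of twisted bundles $V_i\cong W$, for all $i$. A non-degenerate symmetric form on $W$ is $\omega(x,qx')$, where $\omega$ is the symplectic form and $q\in E$ is invertible. Its determinant is $\det q$. The split form of rank $2n$ has determinant $(-1)^n=-1$. So $Z_n^\circ$ is the stack over $B$ of tuples
$$(q_1,\dots,q_n,\delta),\qquad \delta^2=-\textstyle\prod\det q_i\neq0,$$
where $\delta$ is the orientation. Setting $g=q_1\cdots q_n/\delta$ makes $Z_n^\circ$ the product of the $n$ tautological $\Gm$-torsors over $\overline Z_n$. Since $F(0)=c$, Lemmas \ref{sigma} and \ref{cayley} give
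\begin{equation}\label{zcirc}
K(Z_n^\circ)=\bigl(\F[p]/(p^m)\bigr)\{1,\eps\}.
\end{equation}

\begin{lemma}\label{planes}
$K(Z_n)=\bigl(\F[p,v_1,\dots,v_n]/(p^m)\bigr)\{1,\eps\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{quat}(a), $K(Z_n)/(v_1,\dots,v_n)=K(Z_n^\circ)$. So $\eps$ has a unique lift, and $K(Z_n)$ is spanned over $\F[v]$ by the $p^i$ and $p^i\eps$ with $i<m$.

Map $Z_n^\circ\times(B\mu_2)^n$ to $Z_n$ by tensoring each $V_i$ with a line bundle of order two, of class $t_i$. The conormed ring of the source is $K(Z_n^\circ)[t_1,\dots,t_n]$. The pullback sends $v_i$ to $t_i^4+pt_i^2$, and sends $\eps$ to $\eps$ plus a polynomial in $p$ and the $t_i$. By \eqref{zcirc}, our spanning set goes to an independent set. So it is a basis and the pullback is injective. In particular $p^m=0$.
\end{proof}

\begin{proposition}\label{conormed}
$K(X)=\bigl(\F[p,\beta_1,\dots,\beta_n]/(p^m)\bigr)\{1,\eps\}$.
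\end{proposition}

\begin{proof}
For $r\geq2$ consider $Gr=Gr(2,V')$ over $X_{n,r}$. Stratify it by the rank of the form on $S$. The open stratum is $X_{n,r-1}$. The stratum of rank one is split, because the radical is a twisted line bundle. Let $D$ be the smooth closed stratum of totally isotropic planes. We get an exact sequence
\begin{equation}\label{loc}
K(D)\to K(Gr)\to K(X_{n,r-1})\to0 .
\end{equation}
By Lemma \ref{quat}(c), $K(X_{n,r})\to K(Gr)$ is injective, and is bijective in codimension $3$. So $K^3(X)\to K^3(Z_n)$ is onto. Choose a lift of $\eps$ to $X$, and call it $\eps$ too.

The symmetric group $\mathfrak S_r$ acts on $Z_n$ over $X_{n,r}$ by permuting $V_1,\dots,V_r$. It permutes $v_1,\dots,v_r$ and fixes $p$. It fixes $\eps$ because $K^3(Z_n)=\{0,\eps\}$. By \eqref{whitney} and Lemma \ref{planes}, the image of $K(X_{n,r})$ in $K(Z_n)$ is exactly the ring of invariants. This image is generated by $p$, $\eps$, and the Chern classes of $\Hom(W,V')$ and $\Hom(W,V_i)$.

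It remains to prove that $K(X_{n,r})\to K(Z_n)$ is injective for all $r$. We use induction on $n$, the case $n=1$ being trivial. It is enough to show that the first map in \eqref{loc} is zero. The class of $D$ is $c_3(\Sym^2S^\vee)=c$, which vanishes by Proposition \ref{relations}. By the projection formula, it is enough to show that $K(Gr)\to K(D)$ is onto.

The group $S(O(2r)\times O(2)^{n-r})$ is transitive on the isotropic planes of $V'$. For $r=2$ this uses $n-r\geq1$. The stabilizer has Levi subgroup $Gl(2)\times S(O(2r-4)\times O(2)^{n-r})$. So Lemma \ref{quat}(b) gives
$$K(D)=K(X_{n-2,r-2})[v(S)].$$
By induction, $K^3(D)$ has at most one nonzero element. Also $K(D)$ is generated by $K^3(D)$, $p$, and the Chern classes of $\Hom(W,S)$, $\Hom(W,V_i)$ and $\Hom(W,S^\perp/S)$. The Chern classes extend to $Gr$, because $S^\perp/S$ is $V'-S-S^\vee$ in the Grothendieck group.

Finally, $K^3(D)$ is nonzero only if $n\geq5$ and $-1$ is a square. In that case consider the map
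$$Z_{n-2}^\circ\to Z_n^\circ,\qquad (q_3,\dots,q_n,\delta)\mapsto(q_3,q_3^{-1},q_3,\dots,q_n,\delta).$$
It preserves $g$, so it pulls $\eps$ back to $\eps\neq0$. The graph of $q_3$ in $V_1\perp V_2$ is totally isotropic, since $\omega(x,q_3x')+\omega(q_3x,x')=0$. Hence $Z_{n-2}^\circ\to X_{n,r}$ factors through $D$. So $\eps$ restricts to the nonzero element of $K^3(D)$.
\end{proof}

\section{$CH^*BPSO(2n)$, Generators and Relations}

Lift $\eps$ to $CH^3X$, taking $\eps=0$ if $-1$ is not a square. By Lemma \ref{homology}, $\pi^*\eps=\partial f$ for some $f$. After subtracting $\pi_*f$ we may assume $\pi^*\eps=0$.

The map $\phi\pi^*$ factors through $K(X)$. By Proposition \ref{conormed} it is injective on the even part of $K(X)$, and
\begin{equation}\label{squares}
\phi(\pi^*CH^*X)=\F[u^2,a_1^2,\dots,a_n^2]/(u^{n-1}).
\end{equation}
So a class of even codimension killed by $\pi^*$ is $\pi_*f$, with $f$ closed of odd degree. By Lemma \ref{homology} it is zero. From this and the projection formula,
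\begin{equation}\label{more}
\pi_*y=p^m,\qquad \eps^2=0,\qquad \eps\,\pi_*f=0 .
\end{equation}

\begin{proposition}\label{kerpi}
The kernel of $\pi_*:A\to CH^*X$ is the sum $R$ of $\partial A$ and the $\Zt[u^2,a_1^2,\dots,a_n^2]$-module generated by
$$1,\quad a_1,\quad u^2s_3,\quad u^2s_5,\quad\dots,\quad u^2s_{2n-1}.$$
\end{proposition}

\begin{proof}
Proposition \ref{relations} gives $R\subset\ker\pi_*$. For the converse we use the total Steenrod operation $Sq$ on Chow rings modulo $2$ \cite{Brosnan}. It is a ring homomorphism, commutes with pullback, and sends a divisor class $x$ to $x+x^2$. It satisfies the Wu formula
$$Sq(\pi_*f)=\pi_*\bigl(Sq(f)/(1+u)\bigr).$$

Consider the polynomials $f$ in $u$ and the Chern classes of $V(1)$ for which $\pi_*f\in2CH^*X$. Let $J$ be the space of their restrictions to the torus, reduced modulo $2$. Thus
$$J\subset\F[u,z]\subset\F[u,x_1,\dots,x_n],\qquad z_i=x_i^2+ux_i .$$
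It has two properties.

First, \emph{if $f_0+uf_1\in J$ with $f_0,f_1\in\F[u^2,z]$, then $f_1\in\F[u^2,z_1^2,\dots,z_n^2]$ modulo $u^{n-1}$}. To see this, take $f$ with $\pi_*f=2w$. Modulo the $b_j$, write $f=f_0+uf_1$ with $f_0,f_1\in\Zt[u^2,a]$. Then $2\pi^*w=\partial f\equiv2f_1$. The ring $A/(b_2,\dots,b_n)$ is torsion free, so $\pi^*w\equiv f_1$. Now apply \eqref{squares}.

Second, the Wu formula says that $u^{-1}J$ is stable under the components of $Sq$. On $\F[u^{\pm1},x_1,\dots,x_n]$ these are the classical Steenrod squares, with all variables in degree one. So $u^{-1}J$ is stable under the Milnor primitives. These are the derivations $Q^{(r)}$, for $r=2,4,8,\dots$, which raise each linear form to the power $r$. Thus \emph{$f\in J$ implies $Q^{(r)}f+u^{r-1}f\in J$}.

We have $Q^{(r)}z_l=u\psi_r(z_l)$, where $\psi_r(z_l)=x_l^r+u^{r-1}x_l$. The recursion $\psi_2=z$, $\psi_{2r}=\psi_r^2+u^{2r-2}z$ shows that $\psi_r\in\F[u^2,z]$ and $\psi_r\equiv z^{r/2}$ modulo $u^2$. So for $f\in J\cap\F[u^2,z]$ the two properties give
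\begin{equation}\label{milnor}
\sum_l\psi_r(z_l)f_{z_l}+u^{r-2}f\in\F[u^2,z_1^2,\dots,z_n^2]\pmod{u^{n-1}}.
\end{equation}

Now let $\pi_*f=0$. Then $f$ is closed. By Lemma \ref{homology}, after subtracting an element of $R$ we may assume $f\in u^2\Zt[u^2,a]$. If $\phi(f)=0$ then $f\in\partial A$, and we are done. Otherwise let $u^{2i}g$ be the term of $\phi(f)$ of lowest order in $u$. Here $1\leq i<m$, and $g\in\F[z]$ is symmetric.

For $r\geq4$, the coefficient of $u^{2i}$ in \eqref{milnor} shows that $\sum_lz_l^{r/2}g_{z_l}$ is a square. Differentiating gives
$$\sum_lz_l^{r/2}g_{z_lz_j}=0\qquad\text{for all $j$ and all }r=4,8,\dots$$
The Moore determinant $\det(z_l^{2^i})_{1\leq i,l\leq n}$ is nonzero, so all second derivatives of $g$ vanish. Hence $g=g_0+\sum_lz_lg_l$, with unique $g_0,\dots,g_n\in\F[z_1^2,\dots,z_n^2]$.

Since $g$ is symmetric, $g_0$ is symmetric and $g_1$ is symmetric in $z_2,\dots,z_n$. So $g_1$ is a combination of $1,z_1^2,\dots,z_1^{2n-2}$ over $\F[a_1^2,\dots,a_n^2]$. Therefore $g$ is a combination of $1,s_1,s_3,\dots,s_{2n-1}$ over that ring, and $u^{2i}g$ lifts to an element of $R\cap u^2\Zt[u^2,a]$. Subtracting it raises $i$. After finitely many steps $\phi(f)=0$.
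\end{proof}

\begin{theorem}\label{X}
The ring $CH^*X$ has the presentation of Theorem \ref{main}, with $A$ in place of $A'$, with $\beta_1$ included among the $\beta_j$, and with the further relation $[a_1]=0$. The symbol $[f]$ stands for $\pi_*f$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the ring so presented. The relations hold in $CH^*X$ by \eqref{basic}, \eqref{more} and Proposition \ref{relations}, so there is a map $\mathcal R\to CH^*X$. The symbols form an ideal $[A]$ of $\mathcal R$. By Proposition \ref{conormed}, $\mathcal R/[A]\to K(X)$ is bijective. Since $[\partial f]=[1][f]=0$, the relations give $[R]=0$. By Proposition \ref{kerpi}, $[A]\to\pi_*A$ is bijective.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{X} and the next proposition. Corollary 1 follows as well, since the generators can be chosen compatibly with base change.

\begin{proposition}\label{descent}
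Pullback induces an isomorphism
$$CH^*BPSO(2n)\cong CH^*X/\bigl(\pi_*(a_1A)+\beta_1CH^*X\bigr).$$
\end{proposition}

\begin{proof}
Put $G=PSO(2n)$, and use the extension $SO(2n)\to G$ to define twisted bundles. For $Y$ smooth over $BG$, the stack $X_Y=Y\times_{BG}X$ classifies twisted bundles $W$ of rank $2$ with trivialized determinant. Let $\Phi(Y)$ be the quotient of $CH^*X_Y$ by $\beta_1$ and $\pi_*(a_1CH^*C_{X_Y})$. We must show that $CH^*Y\to\Phi(Y)$ is bijective for $Y=BG$.

Let $\varpi:Gr(2,V)\to BG$ be the Grassmannian. On both $CH^*$ and $\Phi$ we have
$$\varpi_*\bigl(c_{top}(T_\varpi)\,\varpi^*x\bigr)=n(2n-1)\,x ,$$
and $n(2n-1)$ is a unit. So the map for $BG$ is a retract of the map for $Gr(2,V)$. From now on we take $Y=Gr(2,V)$.

The tautological bundle $S$ gives a second conic bundle $\pi_0:C_0\to Y$, with its own $u_0$ and $\partial_0$. Let $\widehat Y$ be the stack of all twisted bundles $W$ of rank $2$ over $Y$, and put $\lambda=c_1(\det W)$. Then $CH^*X_Y=CH^*\widehat Y/(\lambda)$. We first rewrite $\Phi(Y)$ in terms of $C_0$ and $\widehat Y$.

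Put $M=CH^*C_0$, and let $\widehat M$ be the Chow ring of $C_0\times_Y\widehat Y$. Let $\alpha\in M$ be the class $a_1$ of the $GSO(2n)$-bundle $V\otimes\cO_{C_0}(1)$. Put
$$z=c_2(W\otimes\cO_{C_0}(1)),\qquad \eta=z-\alpha/n .$$
Then $\widehat M=M[\lambda,z]=M[\lambda,\eta]$ is a polynomial ring. Rationally, with $h=c_1(\cO_{C_0}(1))$, we have $\alpha=c_2(V)+nh^2$ and $z=c_2(W)+\lambda h+h^2$. The group $CH^1\widehat Y$ is torsion free, as it comes from the equivariant Picard group of a Grassmannian under a connected group. It follows that
$$\pi_{0*}\eta=\lambda .$$

Over $X_Y$, the product $C\times C_0$ is the projectivization of an ordinary vector bundle over either factor. Put $t=c_1(\cO_C(1)\otimes\cO_{C_0}(-1))$ and $u'=c_1(\cO_{C_0}(2))$. Then $t^2+u't+z=0$. By \eqref{twist},
$$a_1=\alpha+n(t^2+u't)=-n\eta\quad\text{on }C\times C_0 .$$
Pushforward to either factor is onto, and pullback from either is injective. Hence, on $X_Y$, the ideal $\pi_*(a_1CH^*C_{X_Y})$ is the image of $\pi_{0*}(\eta\widehat M)$, and $\pi_0^*\beta_1=n^2\eta^2$.

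Lift $\beta_1/n^2$ to $\beta\in CH^4\widehat Y$, and put $\nu=\eta(\eta-u_0\lambda)$. By \eqref{leibniz}, $\partial_0\nu=0$. So $\pi_0^*\beta-\nu=\lambda f$ with $\partial_0f=0$, and this equals $\partial_0(\eta f)$. Replace $\beta$ by $\beta-\pi_{0*}(\eta f)$. Then $\pi_0^*\beta=\nu$, and since $\lambda=\pi_{0*}\eta$,
\begin{equation}\label{Phi}
\Phi(Y)=CH^*\widehat Y/\bigl(\pi_{0*}(\eta\widehat M)+\beta\,CH^*\widehat Y\bigr).
\end{equation}
Pull back to $Y\times B\Gm$ by setting $W=S\otimes L$. Then $\nu$, and therefore $\beta$, becomes a monic quartic in $c_1(L)$. So the powers of $\beta$ are independent over $CH^*Y$. By Lemma \ref{quat}(b) for the conic $C_0$, we also get $K(\widehat Y)=K(Y)[\beta]$.

The polynomial ring $M'=M[\lambda,\nu]$ is stable under $\partial_0$, and $\widehat M$ is free over it with basis $1,\eta$. We claim that
\begin{equation}\label{sum}
CH^*\widehat Y=CH^*(Y)[\beta]\oplus\pi_{0*}(\eta M').
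\end{equation}
Since $K(\widehat Y)=K(Y)[\beta]$, the two summands span if they contain $\pi_{0*}M'$. They do, because $\pi_{0*}(M[\nu])\subset CH^*(Y)[\beta]$ and $\pi_{0*}(\lambda f)=\pi_{0*}(\eta\,\partial_0f)$.

Suppose that $x+\pi_{0*}(\eta f)=0$, with $x\in CH^*(Y)[\beta]$ and $f\in M'$. Applying $\pi_0^*$ gives
$$\pi_0^*x+\lambda f+(\eta-u_0\lambda)\partial_0f=0 .$$
The coefficient of $\eta$ gives $\partial_0f=0$. Since $\pi_0^*x\in M[\nu]$, we then get $f=0$. This proves \eqref{sum}.

Finally, $\eta\widehat M=\eta M'+\nu M'$. So the ideal in \eqref{Phi} is $\beta\,CH^*(Y)[\beta]\oplus\pi_{0*}(\eta M')$, and the quotient is $CH^*Y$.
\end{proof}

\section{Some Cohomology}

We keep $G=PSO(2n)$. The map $\rho$ of the introduction is the composite $CH^*BG\to CH^*BGSO(2n)=A\to A'$.

\begin{proof}[Proof of Theorem \ref{kernel}]
The class map is injective after inverting $2$, since the Chow ring then injects into that of the torus. So we may continue to work at $2$.

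We begin with $\ker\rho$. The class $\beta_1$ is not a zero divisor in $K(X)$, so the ideal in Proposition \ref{descent} meets $\pi_*A$ in $\pi_*(a_1A)$. With $R'$ the image of $R$ in $A'$, we get an exact sequence
$$0\to A'/R'\to CH^*BG\to\bigl(\F[p,\beta_2,\dots,\beta_n]/(p^m)\bigr)\{1,\eps\}\to0 .$$
The ideal generated by $\eps$ lies in $\ker\rho$, and maps isomorphically onto the odd part of the last term. The map $\phi\rho$ is injective on the even part of that term. So $\ker\rho$ is the direct sum of $(\eps)$ and $\ker(\partial|_{A'})/R'$. By Lemma \ref{homology} the latter is $\bigoplus_{i=1}^{m-1}u^{2i}\Omega$. This is the displayed group.

A class in $A$ restricted from $BG$ is unchanged when the standard representation is tensored with a line bundle. By \eqref{twist}, this operation turns $a_1$ into a quadratic polynomial in $t$ with unit leading coefficient. So no nonzero multiple of $a_1$ is invariant, and $\ker\rho$ is the kernel of restriction to $BGSO(2n)$. The same invariance shows that $p$ restricts to $u^2-4a_1/n$.

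The ring $A$ injects into cohomology. Indeed, by Lemma \ref{gso} a class that vanishes on the torus lies in $(b_2,\dots,b_n)\F[a,b]$. Such a class is detected in $H^*(BSO(2n),\F)$, where $c_i$ becomes $w_i^2$. So the kernel of the class map is contained in $\ker\rho$. It remains to show that $\eps$ and the $p[f]$ with $f\in\Zt[a_2,\dots,a_n]$ map to zero.

Let $Y=Gr(2,V)$ and $C_0$ be as in Proposition \ref{descent}. As there, $H^*BG\to H^*Y$ is injective with coefficients $\Zt$ or $\F$. Since $n$ is odd, $\pi_1G=\Z/4$, so $H^3(BG,\Zt)=\Z/4$. The Serre spectral sequence then gives $H^3(Y,\Zt)=\Z/4$.

The Euler class of the $2$-sphere bundle $C_0\to Y$ is killed by $2$, so it lies in $2H^3(Y,\Zt)$. Hence it vanishes modulo $2$. It also kills $H^3(Y,\Zt)$, because the square of a generator is killed by $2$. The map $C_0\to BG$ factors through $BGSO(2n)$. By the Gysin sequence, restriction from $BG$ to $BGSO(2n)$ is therefore injective on $H^6(-,\Zt)$ and on all of $H^*(-,\F)$. The first statement shows that $\eps$ maps to zero.

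Next we claim that $u$ kills $H^{odd}(BGSO(2n),\F)$. Up to homotopy, $j:BSO(2n)\to BGSO(2n)$ is a circle bundle with Euler class $u$. The operator $j^*j_*$ on $\F[w_2,\dots,w_{2n}]$ is the derivation with $w_{2i}\mapsto w_{2i-1}$ and $w_{2i-1}\mapsto0$. This is proved for $O(2n)\subset GO(2n)$ in \cite{HN}, and follows here by naturality. The homology of this derivation is $\F[w_2,w_4^2,\dots,w_{2n}^2]$, which lies in even degrees. So a class $x$ of odd degree has $j^*x=j^*j_*x'$ for some $x'$, and then $x=j_*x'+ux''$. As $uj_*=0$, we get $ux=u\cdot ux''$, which is zero by induction on the degree.

Since $p$ restricts to $u^2$ modulo $2$, it follows that $p$ kills $H^{odd}(BG,\F)$. For $f\in\Zt[a_2,\dots,a_n]$ we have $2[f]=[u][f]=[u\,\partial f]=0$. So the cohomology class of $[f]$ is the integral Bockstein of some $x\in H^{odd}(BG,\F)$. The class of $p[f]$ is then the Bockstein of $px=0$.
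\end{proof}

\end{document}
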